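\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\kb}{{\bar k}}
\newcommand{\Fr}{\mathrm{Fr}}
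\newcommand{\gen}{\mathrm{gen}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\title{A variational open image theorem at all primes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0em
\parskip.5em

\begin{abstract}
We extend the variational open image theorem of B\"ockle, Gajda and Petersen to the product over all primes, including the characteristic, and show that the adelic image is unchanged at a Zariski dense set of points of bounded degree. Over a global function field we bound the adelic index uniformly on points of bounded degree, outside a subpolynomial number of subvarieties with smaller monodromy.
\end{abstract}

\maketitle

\section*{Introduction}
Fix an infinite field $k$ that is finitely generated over $\Ff_p$, a smooth geometrically connected $k$-variety $S$ with $\dim S>0$, a smooth proper morphism $f\colon\cX\to S$ and an integer $j\ge0$. Write $K=k(S)$. For every prime $\ell$, \emph{including $\ell=p$}, put $V_\ell=H^j(\cX_{\bar K},\Qq_\ell)$.

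The space $H^j(\cX_{\bar s},\Qq_p)$ has the dimension of $V_p$ for $s$ in a dense open subset of $S$. Elsewhere it is smaller and cannot be a specialization of $V_p$. We therefore assume that its dimension is constant on $S$. (Without this assumption, Theorem~\ref{A} holds with the factor at $p$ deleted.) We then have a representation
$$\rho=(\rho_\ell)_\ell\colon\pi_1(S)\longrightarrow\prod_{\text{all }\ell}\GL(V_\ell).$$
Let $\Pi$ be its image. For a closed point $s$ let $\Pi_s\subset\Pi$ be the image of $\Gal(k(s))$. This is the Galois image on $\prod_\ell H^j(\cX_{\bar s},\Qq_\ell)$.

Let $S^\gen$ be the set of closed points $s$ such that, for some $\ell\ne p$, the Zariski closures of the projections of $\Pi_s$ and $\Pi$ to $\GL(V_\ell)$ have the same identity component. B\"ockle, Gajda and Petersen \cite{BGP}, and independently Cadoret \cite{Ca}, proved that the choice of $\ell\neq p$ is irrelevant, that $S^\gen$ is Zariski dense, and that for $s\in S^\gen$ the group $\Pi_s$ is open in $\Pi$ once the factor at $p$ is deleted.

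Call an irreducible closed subvariety $Z\subset S_\kb$ \emph{degenerate} if for some $\ell\ne p$ the Zariski closure of $\rho_\ell(\pi_1(Z^{\mathrm{sm}}))$ has smaller dimension than that of $\rho_\ell(\pi_1(S_\kb))$. A closed point of $S$ \emph{lies on} $Z$ if a geometric point above it does. Our main result is the following.

\begin{mthm}[see Corollary~\ref{open}, Theorem~\ref{full}, Theorem~\ref{sparse}]\label{A}\leavevmode
\begin{enumerate}
\item[(a)] A closed point $s$ belongs to $S^\gen$ if and only if $\Pi_s$ is open in $\Pi$.
\item[(b)] Let $u\colon S\dashrightarrow\Aa^n_k$ be generically \'etale of degree $d$. The points $s$ with $[k(s):k]\le d$ and $\Pi_s=\Pi$ are Zariski dense in $S$. If $k$ is a global field, then for all integral points $x$ of $\Aa^n_k$ outside a set of density zero, $u^{-1}(x)$ is a single such point.
\item[(c)] Let $k$ be a global field, let $S$ be embedded in a projective space, and let $h$ be the logarithmic height. For all $d\ge1$ and $\eps>0$ there are $B$ and $\delta$ such that, for all large $b$, the closed points $s$ with
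$$[k(s):k]\le d,\qquad h(s)\le b,\qquad [\Pi:\Pi_s]>B$$
lie on at most $\exp(\eps b)$ degenerate subvarieties of degree at most $\delta$.
\end{enumerate}
\end{mthm}

If $S$ is a curve, the subvarieties in (c) are points. See Corollary~\ref{simple} for higher dimension.

For $\ell\ne p$ the geometric monodromy is semisimple, which forces the Galois image to be open in it. At $p$ there are central tori, as for an ordinary elliptic curve, and a Zariski dense compact subgroup of a torus need not be open. The main step towards (a) is to exclude this.

\begin{mthm}[see Theorem~\ref{alg}]\label{B}
Let $X$ be smooth and proper over a finitely generated field $K$ of characteristic $p$. The image of $\Gal(\bar\Ff_pK)$ in $\GL(H^j(X_{\bar K},\Qq_p))$ is open in the group of $\Qq_p$-points of its Zariski closure.
\end{mthm}

For elliptic curves this goes back to Igusa. The Zariski closure is governed by D'Addezio's parabolicity theorem \cite{DA2}. Ambrosi \cite{Am2} compared $\ell$-adic and crystalline algebraic monodromy groups under specialization, and Bhatnagar \cite{Bh} studies the local monodromy of unit-root isocrystals. We obtain openness from $p$-adic transcendence, an idea used for abelian representations of number fields by Serre, Waldschmidt \cite{Wa} and Henniart.

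One would like $[\Pi:\Pi_s]$ to be bounded on \emph{all} points of $S^\gen$ of bounded degree. We neither prove nor disprove this: part (c) leaves a sparse set of possible exceptions. For a curve $S$ and a single prime $\ell\neq p$, a uniform bound is due to Cadoret and Tamagawa \cite{CT} in characteristic zero and, for $k$-rational points, to Ambrosi \cite{Am1} in characteristic $p$. For abelian schemes over rational varieties over number fields, Zywina \cite{Zy} bounds the adelic index on a set of density one.

The proof of (c) runs Heath-Brown's determinant method \cite{HB} on \'etale covers, as Ellenberg, Lawrence and Venkatesh \cite{ELV} did for integral points; see also \cite{Me}. To limit the number of covers we first bound the primes at which the image can drop. This uses the supersingular curves of van der Geer and van der Vlugt \cite{GV}, and Fej\'er's kernel as in Brumer's bound for analytic ranks \cite{Br}.

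\section*{Notation}
Varieties are integral. A \emph{cover} is a connected finite \'etale cover. We put $\Ff=\bar\Ff_p$, and $r=\dim V_\ell$ for $\ell\ne p$. The image of $H^j(\cX_{\bar K},\Zz_\ell)$ in $V_\ell$ is $T_\ell$. The Frattini subgroup is denoted by $\Phi$; it is open in a finite product of compact $\ell$-adic Lie groups \cite[\S10.6]{Se}. If $\ell$ is understood, $H^+$ is the closed subgroup generated by the pro-$\ell$ subgroups of $H$. Frobenius elements are geometric.

We spread $f$ out over a smooth $\Ff_p$-variety $\cS$ with function field $K$, keeping the $p$-adic Betti number of the fibres constant. The letter $\cT$ denotes a smooth $\Ff_p$-variety with a morphism to $\cS$, and $\Gamma(\cT)$ is the image under $\rho$ of the kernel of $\deg\colon\pi_1(\cT)\to\hat\Zz$. For a variety $Z$ over an algebraically closed field with a morphism to $\cS$, we put $\Gamma(Z)=\rho(\pi_1(Z^{\mathrm{sm}}))$. The projections to $\GL(V_\ell)$ and to $\prod_{\ell\ne p}\GL(V_\ell)$ are written $\Gamma_\ell(\cdot)$ and $\Gamma'(\cdot)$. The identity component of the Zariski closure of $\Gamma_\ell(\cdot)$ is $D_\ell(\cdot)$.

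We abbreviate $\Gamma=\Gamma(\cS)$ and $\Gamma_\kb=\Gamma(S_\kb)\subset\Gamma$. For a closed point $s\in S$ we put $\Gamma_s=\Gamma(\cT_s)$, where $\cT_s$ is the smooth locus of the closure of $s$ in $\cS$. Since $\pi_1(S)/\pi_1(S_\kb)=\Gal(k)$,
\begin{equation}\label{index}
[\Pi:\Gamma_\kb\Pi_s]\le[k(s):k].
\end{equation}

\section{Preliminaries}
We recall the known results on which the proofs rest. The first summarizes \cite[Thms.~1.2, 1.3, 3.2, Cors.~1.4, 2.3]{BGP}.

\begin{thm}[Deligne, Larsen--Pink, B\"ockle--Gajda--Petersen, Cadoret--Hui--Tamagawa]\label{known}
Let $\ell$ run through the primes different from $p$.
\begin{enumerate}
\item[(a)] The group $D_\ell(\cT)$ is semisimple, and it is the derived group of the connected algebraic monodromy group of $\pi_1(\cT)$. Its dimension is independent of $\ell$, and $\Gamma_\ell(\cT)$ contains an open subgroup of $D_\ell(\cT)(\Qq_\ell)$.
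\item[(b)] After replacing $\cT$ by a cover, $\Gamma'(\cT)=\prod_\ell\Gamma_\ell(\cT)$ and $\Gamma_\ell(\cT)=\Gamma_\ell(\cT)^+\subset D_\ell(\cT)(\Qq_\ell)$. For $\ell\gg0$ the closure $\cD_\ell$ of $D_\ell(\cT)$ in $\GL_{T_\ell}$ is semisimple over $\Zz_\ell$, and $\Gamma_\ell(\cT)=\cD_\ell(\Zz_\ell)^+$.
\item[(c)] If $D_\ell(\cT)=D_\ell(\cS)$ for one $\ell$, then $\Gamma'(\cT)$ is open in $\Gamma'(\cS)$.
\end{enumerate}
\end{thm}
In (b) we have shrunk finitely many factors to pro-$\ell$ groups. Part (c) follows from (a) and (b).

\begin{lemm}\label{tame}
Suppose that $\Gamma_{\ell_0}$ is pro-$\ell_0$ for one $\ell_0\ne p$. Let $Z\to\cS$ be a morphism from a smooth variety over a finite or algebraically closed field. Then every $\rho_\ell$ with $\ell\ne p$ is tame along the boundary divisors of every normal compactification of $Z$.
\end{lemm}
\begin{proof}
On a curve over a finite field the $L$-function determines the Euler characteristic, hence the total Swan conductor. This conductor is thus independent of $\ell$, and it vanishes for $\ell_0$. Tameness on curves implies tameness along divisors \cite[Thm.~4.4]{KS}. Algebraically closed ground fields are treated by spreading out.
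\end{proof}

Let $\cM$ be the convergent $F$-isocrystal given by the $j$-th relative crystalline cohomology. It comes from an overconvergent $F$-isocrystal $\cM^\dagger$ \cite{La,Am2}. At a closed point $x$ its Frobenius polynomial is the $\ell$-adic one, $P_x\in\Zz[T]$ \cite{CL}. The multiplicity of the slope $0$ is constant, so $\cM$ has a unit-root subobject $\cU$ of that rank \cite[Thm.~4.1]{Ke}. It corresponds to $\rho_p$, because $H^j(\cdot,\Qq_p)$ is the space of Frobenius invariants in the crystalline cohomology of a geometric fibre \cite[II.5.4]{Il}.

For $x\in\cT(\Ff)$ let $G(\cM^\dagger,x)\supset G(\cM,x)\twoheadrightarrow G(\cU,x)$ be Crew's monodromy groups of the underlying isocrystals on the component of $\cT_\Ff$ through $x$.

\begin{thm}[Crew, D'Addezio]\label{crys}\leavevmode
\begin{enumerate}
\item[(a)] The identity component of $G(\cM^\dagger,x)$ is semisimple of dimension $\dim D_\ell(\cT)$, $\ell\neq p$ \cite{DA1}.
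\item[(b)] If the Newton polygon is constant on $\cT$, then $G(\cM,x)$ is the stabilizer of the slope filtration in $G(\cM^\dagger,x)$ \cite[Thm.~1.1.1]{DA2}.
\item[(c)] The group $G(\cU,x)$ is a scalar extension of the Zariski closure of $\Gamma_p(\cT)$ \cite[Prop.~3.7]{Cr}.
\end{enumerate}
\end{thm}

\begin{thm}[Waldschmidt, Masser; see \cite{Wa,Das}]\label{WM}
Consider an $m\times n$ matrix of $p$-adic logarithms of algebraic numbers, of rank less than $mn/(m+n)$. After invertible rational row and column operations it contains an $m'\times n'$ block of zeros with $m'/m+n'/n>1$. In particular its entries are linearly dependent over $\Qq$.
\end{thm}

\section{The image at $p$}
Let $x\in\cT(\Ff)$ and $\fg=\Lie G(\cM^\dagger,x)\subset\End(\cM_x)$. Frobenius preserves $\fg$, which is therefore graded by slopes: $\fg=\bigoplus\fg_\lambda$.

\begin{prop}\label{levi}
The Lie algebra of $G(\cU,x)$ is the image of $\fg_0$ in $\End(\cU_x)$. The group $D_p(\cT)$ is reductive, and it equals $D_p(\cS)$ if $D_\ell(\cT)=D_\ell(\cS)$ for some $\ell\ne p$.
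\end{prop}
\begin{proof}
The stabilizer $\mathfrak q$ of $\cU_x$ in $\fg$ is graded and contains $\fg_{\le0}$. For $\lambda\ne0$, an element of $\mathfrak q\cap\fg_\lambda$ sends $\cU_x$ to vectors having both slope $0$ and slope $\lambda$, so it kills $\cU_x$. Thus $\mathfrak q$, $\fg_{\le0}$ and $\fg_0$ have the same image $\mathfrak d$ in $\End(\cU_x)$. Since $G(\cM,x)$ stabilizes $\cU_x$, we have $\Lie G(\cU,x)\subset\mathfrak d$.

The dimensions of both sides are independent of $x$: any two fibre functors become isomorphic over an algebraic closure, and $\mathfrak d$ is the image of $\mathfrak q$. By Theorem~\ref{crys}(a),(c), they do not change when $\cT$ is shrunk. So we may assume that the Newton polygon is constant. Then $\Lie G(\cM,x)=\fg_{\le0}$ by Theorem~\ref{crys}(b), which gives the first claim.

The algebra $\fg_0$ is a Levi subalgebra of the semisimple algebra $\fg$. It acts semisimply on $\cU_x$, so $D_p(\cT)$ is reductive. If $D_\ell(\cT)=D_\ell(\cS)$, then by Theorem~\ref{crys}(a) the algebra $\fg$ is the same for $\cT$ and for $\cS$. Hence $D_p(\cT)\subset D_p(\cS)$ have the same dimension.
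\end{proof}

\begin{thm}\label{alg}
The group $\Gamma_p(\cT)$ contains an open subgroup of $D_p(\cT)(\Qq_p)$.
\end{thm}
Theorem~\ref{B} follows by spreading out $X$.
\begin{proof}
Put $D=D_p(\cT)$. After passing to a cover, $\Gamma_p(\cT)\subset D$ and the Zariski closure $A$ of $\rho_p(\pi_1(\cT))$ is connected. As $D$ is reductive, we may replace $V_p$ by its semisimplification. Then $A$ is reductive and $A/D$ is commutative, so $[A,A]=[D,D]$.

By Chevalley's theorem \cite[Cor.~7.9]{Bo}, $\Lie\Gamma_p(\cT)$ contains $\Lie[D,D]$. Choose characters $\chi_1,\dots,\chi_m$ of $A_{\bar\Qq_p}$ that restrict to a basis of the character group of $D$. It remains to show that the vectors $(\log\chi_i(g))_i$, $g\in\Gamma_p(\cT)$, span $\bar\Qq_p^m$.

Let $\chi$ be a nontrivial monomial in the $\chi_i$. The weights on $V_p$ generate the character group of a maximal torus of $A$. Hence $\alpha_x=\chi(\Fr_x)$ is a monomial in suitably ordered roots of $P_x$, with exponents independent of the closed point $x$. In particular $\alpha_x$ is algebraic. It is also a unit in $\bar\Qq_p$.

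\emph{We claim that the numbers $\log\alpha_x$ span a $\Qq$-vector space of infinite dimension.} Suppose not. Then the $\alpha_x$ generate a group of finite rank, so there is a number field $E$ containing a power of each of them. The conjugates of $\alpha_x$ over $E$ differ from $\alpha_x$ by roots of unity of degree at most $r!$. Hence $\alpha_x^N\in E$ for some $N$ independent of $x$.

The number $\alpha_x^N$ is a unit away from $p$. Its archimedean absolute values are $c^{\deg x}$ for a constant $c$. Its valuations at the primes above $p$, divided by $\deg x$, lie in a finite set, because the slopes of $\cM$ do. If these normalized valuations agree for $x$ and $y$, then $\alpha_x^{N\deg y}\alpha_y^{-N\deg x}$ is a root of unity by Kronecker's theorem. So $\log\alpha_x/\deg x$ takes finitely many values $c_1,\dots,c_t$. By Chebotarev's theorem and continuity,
$$\prod_{i=1}^t\bigl(\log\chi(g)-c_i\deg g\bigr)=0\qquad\text{for all }g\in\pi_1(\cT),$$
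where $\deg g$ is projected to $\Zz_p$. Thus $\log\chi$ vanishes on $\Gamma_p(\cT)$, and $\chi(\Gamma_p(\cT))$ is finite. This contradicts Zariski density in $D$ and proves the claim.

Let $\Lambda\subset\Gamma_p(\cT)$ be generated by the images of the elements $\Fr_x^{\deg y}\Fr_y^{-\deg x}$. All $\chi_i$ take algebraic values on $\Lambda$, and $\log\chi(\Lambda)$ has infinite rank for every $\chi$ as above. Given a finite-dimensional $\Qq$-subspace $F\subset\bar\Qq_p$, each $g\in\Lambda$ defines a $\Qq$-linear map
$$u_g\colon\Qq^m\to\bar\Qq_p/F,\qquad (a_i)\mapsto\sum a_i\log\chi_i(g).$$
Choose $g$ with $u_g$ of maximal rank. If $u_g(a)=0$ with $a\ne0$, there is $g'\in\Lambda$ with $u_{g'}(a)\notin\operatorname{im}u_g$. Then $u_{g^Ng'}=Nu_g+u_{g'}$ has larger rank for large $N$. So $u_g$ is injective.

Inductively we find $g_1,\dots,g_n\in\Lambda$, with $n=m^2$, such that the $mn$ numbers $\log\chi_i(g_l)$ are linearly independent over $\Qq$. By Theorem~\ref{WM} their matrix has rank at least $mn/(m+n)>m-1$, as required.
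\end{proof}

\section{Adelic openness}
\begin{thm}\label{adelic}\leavevmode
\begin{enumerate}
\item[(a)] After replacing $\cT$ by a cover, Theorem~\ref{known}(b) holds, $\Gamma_p(\cT)$ is pro-$p$, and $\Gamma(\cT)=\prod_{\text{all }\ell}\Gamma_\ell(\cT)$.
\item[(b)] If $D_\ell(\cT)=D_\ell(\cS)$ for some $\ell\ne p$, then $\Gamma(\cT)$ is open in $\Gamma(\cS)$.
\end{enumerate}
\end{thm}
\begin{proof}
First make $\Gamma_p(\cT)$ pro-$p$, then apply Theorem~\ref{known}(b). The group $\Gamma'(\cT)$ is now topologically generated by pro-$\ell$ groups with $\ell\ne p$, so it has no nontrivial $p$-quotient. Goursat's lemma gives (a). In (b), $\Gamma'(\cT)$ is open in $\Gamma'(\cS)$ by Theorem~\ref{known}(c), and $\Gamma_p(\cT)$ is open in $\Gamma_p(\cS)$ by Proposition~\ref{levi} and Theorem~\ref{alg}. Now use (a).
\end{proof}

\begin{coro}\label{open}
Theorem~\ref{A}(a) holds.
\end{coro}
\begin{proof}
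If $s\in S^\gen$, then $D_\ell(\cT_s)=D_\ell(\cS)$ by Theorem~\ref{known}(a). So $\Gamma_s$ is open in $\Gamma$, and $\Pi_s$ is open in $\Pi$ by \eqref{index}. The converse is clear.
\end{proof}

We shall also need to control the groups $\Gamma(Z)$ in families.

\begin{lemm}\label{family}
Let $\cZ\to P$ be a smooth morphism of varieties over an algebraically closed field, with geometrically connected fibres, and let $\cZ\to\cS$ be a morphism. Let $\bar\eta$ be a geometric generic point of $P$. For all closed points $y$ in a dense open subset of $P$, specialization identifies $\Gamma(\cZ_y)$ with $\Gamma(\cZ_{\bar\eta})$.
\end{lemm}
\begin{proof}
Put $\Delta=\Gamma(\cZ_{\bar\eta})$ and let $N$ be the kernel of $\Delta\to\Gamma'(\cZ_{\bar\eta})$, a compact $p$-adic Lie group. By de Jong's theorem \cite[Thm.~4.1]{dJ} there is a generically \'etale map $Z_1\to\cZ_{\bar\eta}$ with the following properties. The variety $Z_1$ is the complement of a strict normal crossings divisor in a smooth projective variety. The group $\Delta_1=\Gamma(Z_1)$ satisfies $\Delta_1\cap N\subset\Phi(N)$. The map $Z_1\to\cS$ factors through a cover to which Lemma~\ref{tame} applies.

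Replace $P$ by a smooth variety generically finite over it. Then $Z_1$ spreads out to $\cZ_1\to P$, with connected fibres and a relative normal crossings compactification, and $\cZ_1\to\cZ$ is finite \'etale over a fibrewise dense open subset.

Let $R$ be the strict henselization of $P$ at $y$. A cover of $\cZ_R$ is irreducible and has an $R$-point, so it stays connected over $\bar\eta$. Hence $\Delta=\rho(\pi_1(\cZ_R))$, and likewise $\Delta_1=\rho(\pi_1(\cZ_{1,R}))$. In particular $\Delta_y=\Gamma(\cZ_y)$ is contained in $\Delta$. As $\cZ_{1,y}$ is connected, $\Delta=\Delta_y\Delta_1$. By tame specialization \cite[XIII, 2.9]{SGA}, $\Gamma(\cZ_{1,y})$ and $\Delta_1$ have the same prime-to-$p$ projection. Therefore $\Delta=\Delta_y\Phi(N)$. This gives $N=(\Delta_y\cap N)\Phi(N)$, so $N\subset\Delta_y$ and $\Delta_y=\Delta$.
\end{proof}

\begin{coro}\label{bounded}
Let $S$ be embedded in a projective space, and let $d,\delta\ge1$. There is a constant $C_1$ with the following property. Let $Z\subset S_\kb^d$ be an irreducible closed subvariety of Segre degree at most $\delta$, mapped to $S$ by the first projection. If the closure of its image is not degenerate, then $[\Gamma_\kb:\Gamma(Z)]\le C_1$.
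\end{coro}
\begin{proof}
For such a $Z$ we have $D_\ell(Z)=D_\ell(S_\kb)$. Spread out $Z^{\mathrm{sm}}\to S_\kb$ over an $\Ff$-variety. By Lemma~\ref{family} there is a closed fibre on which neither group changes. This fibre is defined over a finite field, so Theorem~\ref{adelic}(b) shows that $[\Gamma_\kb:\Gamma(Z)]$ is finite. The smooth loci of all $Z$ of degree at most $\delta$ are the fibres of finitely many families. By Lemma~\ref{family} and noetherian induction the index takes finitely many values.
\end{proof}

\section{Exceptional primes}
\emph{In this section and the next, $k$ is a global field with constant field $\Ff_q$.} To prove Theorem~\ref{A}(c) we may pass to the members of a finite affine open covering. We may also pass to a cover, regarded over its own field of constants. Indeed, degrees, heights and indices then change by bounded factors, and degenerate subvarieties map to degenerate subvarieties.

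So we assume that $\cS$ is closed in $\Aa^m_{\Ff_p}$, that $\omega_\cS$ is trivial, and that $\cS$ satisfies the conclusion of Theorem~\ref{adelic}(a) and the hypothesis of Lemma~\ref{tame}. The coordinates $x_1,\dots,x_m$ embed $S$ in $\Aa^m_k$. For a point $y$ of an affine space over a finite extension $F/k$ we use the height
$$h(y)=[F:k]^{-1}\sum_v[\kappa(v):\Ff_q]\max_i\bigl(0,-v(y_i)\bigr).$$

\begin{prop}\label{sheaf}
Given $r_0,w\geq1$, there is $A=A(p,r_0,w)$ with the following property. Let $\ell\ne p$ and $c\ge2$. Let $\cW$ be a lisse sheaf of free $\Zz_\ell$-modules of rank at most $r_0$ on an open subset $U=\Pp^1_{\Ff_p}\setminus\Sigma$. Assume:
\begin{enumerate}
\item[(i)] each $\Fr_x$ has a rational characteristic polynomial, whose roots $\alpha$ have absolute value $1$, with $p^{w\deg x}\alpha$ an algebraic integer;
\item[(ii)] $\sum_{x\in\Sigma(\Ff)}(1+\mathrm{Swan}_x\cW)\le c$;
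\item[(iii)] $\cW\otimes\Qq_\ell$ has no nonzero geometric coinvariants;
\item[(iv)] geometrically, $\cW/\ell$ has a trivial composition factor.
\end{enumerate}
Then $\ell\le c^A$.
\end{prop}
\begin{proof}
We twist $\cW$ so that its cohomology has a large Frobenius eigenspace modulo $\ell$ which does not lift. Implied constants depend only on $p,r_0,w$. Enlarging $c$, we may assume that it is a large power $n$ of $p$. Put $M=2p^2$, $J=8r_0$, $e=2MJ$ and $n_0=np^e$. Fix a nontrivial character $\psi$ of $\Ff_p$, extended to finite fields by the trace.

\emph{Step 1: the twists.} For $\ba=(a_1,\dots,a_e)$ put
$$g_\ba(y)=\sum_{i=1}^ea_iy^{1+p^i},\qquad E_\ba(z)=\sum_{i=1}^e\bigl(a_i^{p^e}z^{p^{e+i}}+(a_iz)^{p^{e-i}}\bigr).$$
Over a finite field, the bilinear form attached to $\Tr g_\ba$ is $\Tr(y^{p^e}E_\ba(z))$. If $a_e\ne0$, then $E_\ba$ is separable of degree $p^{2e}$. Call $\ba\in\Ff_Q^e$ \emph{split} if $a_e\ne0$ and all roots of $E_\ba$ lie in $\Ff_Q$. Apply the Lang--Weil estimate to the cover which splits $E_\ba$. It gives an even constant $\kappa\ge6$ such that, for $Q=n^\kappa$, a proportion $\gg1$ of all $\ba$ is split. Fix this $Q$ and put $\Theta=(Q^{-1/2}\Fr_Q)^M$.

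Let $\cL_\ba$ be the Artin--Schreier sheaf $\cL_\psi(g_\ba(x^n-x))$. For $a_e\neq0$,
$$H^1_c(\Aa^1_\Ff,\cL_\ba)=\bigoplus_{u\in\Ff_n}H^1_c\bigl(\Aa^1_\Ff,\cL_\psi(g_\ba(y)+uy)\bigr).$$
Each summand has rank $p^e$ and is a direct summand of the cohomology of a smooth projective curve. So $\cL_\ba$ has Swan conductor $n_0+1$ at $\infty$, and Frobenius acts semisimply with weight $1$.

Let $\ba$ be split. The absolute trace of $g_\ba(y)+uy$ from $\Ff_{Q^p}$ vanishes for $y\in\Ff_Q$, hence on the radical of the bilinear form. The corresponding exponential sum over $\Ff_{Q^p}$ therefore has absolute value $p^eQ^{p/2}$. So all eigenvalues of $\Fr_Q^p$ on the summand are equal to one algebraic integer $\beta\in\Qq(\zeta_p)$. This field has only one prime above $p$, so $\beta/Q^{p/2}$ is a root of unity, of order dividing $2p$. Hence
\begin{equation}\label{scalar}
\Theta=1\text{ on }H^1_c(\Aa^1_\Ff,\cL_\ba),\text{ which is free of rank }n_0.
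\end{equation}

\emph{Step 2: small traces.} Choose the coordinate over $\Ff_Q$ so that $\infty\notin\Sigma$. For $\lambda\in\Ff_Q^\times$ and $\mu\in\Ff_Q$, let $U'\subset\Aa^1$ and $\cW'$ be the pullbacks of $U$ and $\cW$ under $x\mapsto\lambda x+\mu$. For $a_e\ne0$ put $H=H^1_c(U'_\Ff,\cW'\otimes\cL_\ba)$.

The twist by $\cL_\ba$ of any subquotient of $\cW'$ is totally wild at $\infty$, so its compactly supported cohomology lies in degree $1$. Thus $H$ is free, its formation commutes with reduction, and it is exact in $\cW'$. By the Grothendieck--Ogg--Shafarevich formula its rank $N$ is at most $r_0(n_0+n)\le2r_0n_0$.

Let $1\le i<J$ and $\nu=Mi$. Let $t$ be the trace function of $\cW$ on $\Ff_{Q^\nu}$, extended by zero. Then
$$\Tr(\Theta^i\mid H)=-Q^{-\nu/2}\sum_{x\in\Ff_{Q^\nu}}t(\lambda x+\mu)\,\psi(g_\ba(x^n-x)).$$
The mean square of the right side, over all $\ba\in\Ff_Q^e$ and all $\lambda,\mu$, is
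\begin{equation}\label{moment}
Q^{-\nu}\sum_{(x,x')\in\Xi}\mathbb E_{\lambda,\mu}\;t(\lambda x+\mu)\,t(\lambda x'+\mu).
\end{equation}
Here $\Xi$ is the set of pairs for which $y=x^n-x$ and $y'=x'^n-x'$ satisfy $\Tr_{\Ff_{Q^\nu}/\Ff_Q}(y^{1+p^l}-y'^{1+p^l})=0$ for $1\le l\le e$.

To count $\Xi$, put $\by=(y,y^Q,\dots,y^{Q^{\nu-1}},y',\dots,y'^{Q^{\nu-1}})\in\Ff^{2\nu}$. Give $\Ff^{2\nu}$ the diagonal bilinear form with $\nu$ entries $1$ and $\nu$ entries $-1$, and let $F$ raise the coordinates to the $p$-th power. The equations say that $\by\perp F^l\by$ for $1\le l\le e$, and $e\ge2\nu$. The span $I$ of $F\by,\dots,F^{2\nu}\by$ satisfies $FI=I$. So $I$ is defined over $\Ff_p$ and contains $\by$. From $\by\perp I$ we get $I\perp I$, hence $\dim I\le\nu$. There are $O(1)$ such subspaces, and each contains at most $Q^\nu$ vectors $\by$. Thus $|\Xi|=O(n^2Q^\nu)$.

Suppose that $x$ has degree $\nu$ over $\Ff_Q$ and is not conjugate to $x'$. For fixed $\lambda$, the function $\mu\mapsto t(\lambda x+\mu)t(\lambda x'+\mu)$ is the trace function of a sheaf that is pure of weight $0$. Geometrically this sheaf is $\bigotimes_z\cW(\lambda z+\mu)$, where $z$ runs through the list of the $x^{Q^l}$ and $x'^{Q^l}$ with $0\le l<\nu$. The element $x$ occurs once in this list. So for all but $O(n^2)$ values of $\lambda$, the other factors are unramified at $\Sigma-\lambda x$.

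The inertia groups at these points normally generate a subgroup which acts trivially on the other factors. It acts on the factor $z=x$ through its full geometric monodromy group, as $\Pp^1_\Ff$ is simply connected. By (iii) the tensor product has no coinvariants. By (ii) and Deligne's theorem \cite{De}, the sum over $\mu$ is $O(nQ^{1/2})$. The expectation in \eqref{moment} is therefore $O(nQ^{-1/2}+n^2Q^{-1})=O(n^{-2})$.

The same holds with $x$ and $x'$ exchanged. In the remaining pairs, $x$ and $x'$ are conjugate or both lie in proper subfields. There are $O(Q^\nu)$ such pairs. So \eqref{moment} is $O(1)$. Hence we can choose $\lambda$, $\mu$ and a split $\ba$ such that $\Tr(\Theta^i\mid H)=O(1)$ for $1\le i<J$.

The eigenvalues of $\Theta$ on $H$ lie in the closed unit disc \cite{De}. On this disc $\operatorname{Re}\bigl(1+2\sum_{0<i<J}(1-i/J)z^i\bigr)$ is nonnegative, and its value at $1$ is $J$. It follows that an eigenvalue of absolute value $1$ has multiplicity at most $N/J+O(1)\le n_0/2$.

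\emph{Step 3: conclusion.} By (iv), $\cW\otimes\bar\Ff_\ell$ has a geometrically constant subquotient of rank one over $\Ff_Q$. Frobenius acts on it by the reduction of an eigenvalue $\alpha_0$ of $\Fr_Q$ on the stalk at $\infty$, modulo a prime $\mathfrak l$ of $E=\Qq(\zeta_p,\alpha_0)$. Put $\alpha=\alpha_0^M$ and extend scalars to $\cO_{E,\mathfrak l}$.

By \eqref{scalar} and exactness, $H/\mathfrak l$ has a subquotient of dimension $n_0$ on which $\Theta=\alpha$. So $\Theta-\alpha$ has corank at least $n_0$ on $H/\mathfrak l$. Divide $H$ by its generalized $\alpha$-eigenspace, which has rank at most $n_0/2$. On the quotient, $\theta=\det(\Theta-\alpha)$ is nonzero and has $\mathfrak l$-adic valuation at least $n_0/2$.

The characteristic polynomial of $\Fr_Q$ on $H$ is the $L$-function. By (i), therefore, $\theta\in E$ and $Q^{M(w+1)N}\theta$ is an algebraic integer. All conjugates of $\theta$ have absolute value at most $2^N$. Taking norms and using $[E:\Qq]\le pr_0$, we obtain
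$$\ell^{n_0/2}\le\bigl(2Q^{M(w+1)}\bigr)^{2pr_0^2n_0}.$$
Since $Q=n^\kappa$, this is the assertion.
\end{proof}

Let $G_\ell$ be the image of $\Gamma_\ell$ in $\GL(T_\ell/\ell)$. For $\ell\gg0$ it equals $\cD_\ell(\Ff_\ell)^+$, and the logarithms of its unipotent elements span $\fg=\Lie\cD_\ell\otimes\bar\Ff_\ell$. Choose $\tau$ such that, for every $\ell$, a finite subgroup of $\GL_{r^2}(\bar\Ff_\ell)$ of order prime to $\ell$ has an abelian normal subgroup of index at most $\tau$ (Jordan's theorem). Put
$$M_\ell=\End(T_\ell)^{\otimes\tau},\qquad W_\ell=\End(M_\ell)/\End(M_\ell)^{\Gamma_\ell}.$$

\begin{lemm}\label{nori}
For $\ell\gg0$, every proper subgroup $H$ of $G_\ell$ has a trivial composition factor on $W_\ell/\ell$.
\end{lemm}
\begin{proof}
For a group $G$ acting on $\bar M=M_\ell\otimes\bar\Ff_\ell$, let $\sigma(G)$ be the sum of the squares of the multiplicities of the composition factors. The number of trivial composition factors of $H$ on $\End(\bar M)$ is at least $\sigma(H)$, and
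$$\sigma(H)\ge\sigma(G_\ell)\ge\dim\End_{G_\ell}(\bar M)\ge\operatorname{rank}\End(M_\ell)^{\Gamma_\ell}.$$
If the lemma fails, then $\sigma(H)=\sigma(G_\ell)$. So distinct $G_\ell$-composition factors of $\bar M$ remain irreducible and distinct under $H$.

By Steinberg's theorem the simple ideals $\fg_i$ of $\fg$ are distinct irreducible $G_\ell$-modules, and they occur in $\bar M$. Hence the span $\mathfrak h$ of the logarithms of the unipotent elements of $H$ is a sum of some of the $\fg_i$. For $\ell\gg0$ this span determines $H^+$ \cite[Thms.~A, B]{No}, so $\mathfrak h\ne\fg$.

Thus $H^+$ acts trivially on some $\fg_i$, and $H$ acts on $\fg_i$ through a group of order prime to $\ell$. The irreducible representations of that group have dimension at most $\tau$. But the Cartan component of $\fg_i^{\otimes\tau}$ is an irreducible $G_\ell$-module of dimension greater than $\tau$, and it occurs in $\bar M$. This is a contradiction.
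\end{proof}

\begin{coro}\label{primes}
For each $d$ there is $A$ with the following property. Let $s\in S^\gen$ have degree at most $d$ and height at most $b$, where $b\ge2$. If $\ell\ne p$ and $\Gamma_s\to G_\ell$ is not surjective, then $\ell\le b^A$.
\end{coro}
\begin{proof}
We may assume $\ell\gg0$. The sheaf $W_\ell$ on $\cS$ has bounded rank and satisfies condition (i) of Proposition~\ref{sheaf} with $w=2\tau j+1$. For the rationality, note that the Frobenius eigenvalues on $\End(M_\ell)^{\Gamma_\ell}$ are given by the poles of highest weight of the $L$-function of $\End(M_\ell)$.

Let $C$ be the smooth projective curve with function field $k(s)$. Each $x_i(s)$ has degree $O(b)$. Adjoining these functions to $k$ one at a time and using Castelnuovo's inequality, we see that $C$ has genus $O(b)$. Away from their $O(b)$ poles, $C$ maps to $\cS$. The pullback of $W_\ell$ is tame by Lemma~\ref{tame}. It satisfies (iii) because its geometric monodromy is Zariski dense in the semisimple group $D_\ell(\cS)$, and (iv) by Lemma~\ref{nori}.

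Push it forward along the map $C\to\Pp^1$ given by a fixed nonconstant element of $k$. This map has bounded degree, and its separable part has $O(b)$ branch points. So the direct image is lisse outside $O(b)$ points and inherits (i), (iii) and (iv). Its Euler characteristic is $O(b)$ by tameness on $C$, so (ii) holds with $c=O(b)$. Now apply Proposition~\ref{sheaf}.
\end{proof}

\section{Points of large index}
For a cover $\cY\to\cS$ let $\bar\cY$ be the normalization in $\cY$ of the closure of $\cS$ in $\Pp^m$. A function on $\cY$ has \emph{size at most $a$} if it extends to a section of $\cO(a)$ on $\bar\cY$. The next lemma uses Keeler's Frobenius argument \cite{Kee}.

\begin{lemm}\label{size}
There is $a$ such that, for every cover $\cY$ that is tame along the boundary divisors, the functions of size at most $a$ generate $\cO(\cY)$ as an $\cO(\cS)$-module.
\end{lemm}
\begin{proof}
Let $n=\dim\cS$ and let $\omega$ be the canonical sheaf of $\bar\cY$. By Serre vanishing, $(F^e_*\omega)(n+1)$ is $0$-regular for $e\gg0$, hence globally generated. The Cartier operator $F^e_*\omega\to\omega$ is surjective on $\cY$. So the global sections of $\omega(n+1)$ generate it on $\cY$.

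Divide these sections by a fixed generator $\eta$ of $\omega_\cS$. By tameness, the divisor of $\eta$ on $\bar\cY$ is at most the pullback of $\operatorname{div}\eta+\partial$, where $\partial$ is the reduced boundary of $\bar\cS$. This bounds the size of the quotients independently of $\cY$.
\end{proof}

\begin{lemm}\label{covers}
Given $d$ and $I$, there are $a$ and, for each $b\ge2$, a set of $\exp(O(\log b)^2)$ covers $\cY\to\cS$ of degree $b^{O(1)}$ with the following properties.
\begin{enumerate}
\item[(a)] Every closed point $s$ of degree at most $d$ and height at most $b$ with $[\Pi:\Pi_s]>dI$ lifts to a $k(s)$-point of one of the covers.
\item[(b)] Every component of $\cY\times_\cS S_\kb$ has degree at least $I/d$ over $S_\kb$.
\item[(c)] The module $\cO(\cY)$ is generated by functions of size at most $a$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\Gamma(\nu)$ be the kernel of the action of $\Gamma$ on $\prod_\ell T_\ell/\nu$. Let $L\ge\max(I,p)$ be a large constant and put $\Gamma_{\le L}=\prod_{\ell\le L}\Gamma_\ell$. This group has finitely many open subgroups of index less than $I$, each with open Frattini subgroup. Choose $\nu_0$, with prime factors at most $L$, such that all these Frattini subgroups contain $\Gamma(\nu_0)\cap\Gamma_{\le L}$. Then a closed subgroup of $\Gamma_{\le L}$ of index at least $I$ still has index at least $I$ modulo $\nu_0$.

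Let $s$ be as in (a) and put $\Delta=\Pi_s\cap\Gamma$. By \eqref{index}, $[\Gamma:\Delta]>I$. We claim that $[\Gamma:\Delta\Gamma(\nu)]\ge I$ either for $\nu=\nu_0$ or for a prime $\nu$ with $L<\nu\le b^A$.

Suppose not. Then the projection of $\Delta$ to $\Gamma_{\le L}$ has index less than $I$, and in particular $s\in S^\gen$. A proper subgroup of $G_\ell=G_\ell^+$ has index at least $\ell$. With Corollary~\ref{primes} this shows that $\Delta\to G_\ell$ is surjective for all $\ell>L$.

For $\ell>L$, a closed subgroup of $\Gamma_\ell$ which surjects onto $G_\ell$ equals $\Gamma_\ell$. Indeed, if $g$ lifts a unipotent element $u$, then $g^\ell\equiv1+\ell\log u\pmod{\ell^2}$, and these logarithms span the Lie algebra. So $\Delta\to\Gamma_\ell$ is surjective, and every finite simple quotient of $\Gamma_\ell$ is a quotient of $G_\ell$, hence of Lie type in characteristic $\ell$. For large $\ell$ such a group is not a subquotient of $\GL_r(\Zz_{\ell'})$ for any $\ell'\ne\ell$ \cite[Thm.~0.2]{LP}. By Goursat's lemma $\Delta\supset\Gamma_\ell$ for all $\ell>L$. Then $[\Gamma:\Delta]<I$, a contradiction. This proves the claim.

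We take the covers attached to the open subgroups $U=\Pi_s\Gamma(\nu)$ of $\Pi$ obtained in this way. Then (a) holds, and (b) follows from $[\Pi:U]\ge I$ and \eqref{index}. The group $\Gamma/\Gamma(\nu)$ has order $b^{O(1)}$, so it has $\exp(O(\log b)^2)$ subgroups. The group $\Pi/\Gamma$ is procyclic. So $U$ is determined by $U\cap\Gamma$, by the integer $[\Pi:U\Gamma]\le d$, and by one of $b^{O(1)}$ cosets of $\Gamma(\nu)$. This gives the count. Finally, finitely many covers arise from $\nu_0$, and the others are tame by Lemma~\ref{tame}. So (c) follows from Lemma~\ref{size}.
\end{proof}

Let $F/k$ have degree $d$ and let $y\in\Aa^\mu(F)$. The \emph{tuple} of $y$ is the point of $(\Aa^\mu)^d(\kb)$ listing its images under the $k$-embeddings of $F$, each repeated according to the inseparable degree. Its height is $h(y)$. Degrees of subvarieties of $(\Aa^\mu)^d\subset(\Pp^\mu)^d$ are Segre degrees. It is essential below that $C$ does not depend on $\mu$.

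\begin{lemm}\label{det}
For $n,d\ge1$ there is $C=C(n,d,k)$ with the following property. Fix $\mu,\delta,A\geq1$ and let $b$ be large. Let $Y\subset(\Aa^\mu_\kb)^d$ be irreducible and closed of dimension $n$, with $\delta\le\deg Y\le b^A$. Then the tuples in $Y$ of height at most $b$ lie on at most $\exp(Cb\delta^{-1/n})$ proper irreducible closed subvarieties of $Y$, each of degree $b^{O(1)}$.
\end{lemm}
\begin{proof}
The coefficients of $\prod_{l=1}^d(T_0+\sum_iy_{li}T_i)$ define a finite map on $(\Pp^\mu)^d$ which pulls $\cO(1)$ back to $\cO(1,\dots,1)$. It sends our tuples to $k$-rational points of height at most $db$. On $Y$ its separable degree is at most $d!$. Its inseparable degree is at most $d^n$, because each $y_{li}$ has degree at most $d$ over the function field of the image. So we may assume $d=1$.

Let $\mathcal P$ be the set of points to be covered. If a polynomial of degree at most $\deg Y$ vanishes on $\mathcal P$ but not on $Y$, we are done by B\'ezout's theorem. Otherwise Cramer's rule gives a basis over $k$, of height $b^{O(1)}$, of the polynomials of degree at most $\deg Y$ that vanish on $Y$. These polynomials cut out $Y$ as a scheme at its generic point. So there are basis elements $F_1,\dots,F_{\mu-n}$ with a maximal Jacobian minor $J$ that is nonzero on $Y$. The points with $J=0$ lie on one hypersurface of degree $b^{O(1)}$, and we discard them.

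Let $e=\lceil C_0b\delta^{-1/n}\rceil$, with $C_0=C_0(n)$ chosen below. The number of places of $k$ of degree $e$ is exponential in $b$, while $J(y)$ has height $b^{O(1)}$. So for each remaining $y$ there is a place $v$ of degree $e$ at which $y$ and the $F_i$ are integral and $J(y)$ is a unit. Sort the points according to $v$ and $y\bmod v$. There are at most $b^{O(1)}q^{(n+1)e}$ classes. By Hensel's lemma, on one class all coordinates are given by fixed power series over $\cO_v$ in $n$ parameters of positive valuation.

Choose linear forms $u_1,\dots,u_n$ with $[\kb(Y):\kb(u)]=\deg Y$. The polynomials of degree less than $\delta$ span a subspace of $\kb(Y)$ of dimension at least $\delta$ over $\kb(u)$. Multiplying by monomials in $u$, we see that there are $M=\delta\binom{\delta+n}{n}\ge\delta^{n+1}/n!$ monomials of degree at most $2\delta$ which are linearly independent on $Y$.

Evaluate them at $M$ points of one class, and let $\theta$ be the determinant. Expanding in the $n$ parameters gives $v(\theta)\ge c_nM^{1+1/n}$ with $c_n>0$. If $\theta\ne0$, the product formula gives $e\,v(\theta)\le2\delta Mb$. For a suitable $C_0$ these inequalities are incompatible. So a nontrivial linear combination of the monomials vanishes on the whole class, and B\'ezout's theorem finishes the proof.
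\end{proof}

\begin{thm}\label{sparse}
Theorem~\ref{A}(c) holds.
\end{thm}
\begin{proof}
It suffices to treat points of degree exactly $d$, and to obtain the bound $\exp(O(\eps b))$ with an implied constant depending only on $d$ and $\dim S$. Choose $\delta\ge2$ such that $C(n,d,k)\delta^{-1/n}\le\eps$ for $1\le n\le d\dim S$. Take $C_1$ from Corollary~\ref{bounded}, and put $I=dC_1\delta$ and $B=dI$. Call the tuples of the points to be covered \emph{bad}.

Let $Z\subset S_\kb^d$ be irreducible and closed, of dimension $n$ and degree $b^{O(1)}$. We claim that one of the following holds:
\begin{enumerate}
\item[(1)] $\deg Z<\delta$, and the closure of the first projection of $Z$ is degenerate;
\item[(2)] the bad tuples in $Z$ lie on at most $\exp(2\eps b)$ proper irreducible closed subvarieties of $Z$ of degree $b^{O(1)}$.
\end{enumerate}
Starting with $Z=S_\kb^d$ and iterating, we reach case (1) or the empty set after at most $d\dim S+1$ steps. Projection does not increase the degree, so the claim implies the theorem.

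If $\deg Z\ge\delta$, then (2) follows from Lemma~\ref{det}. Suppose that $\deg Z<\delta$ and (1) fails, so that $[\Gamma_\kb:\Gamma(Z)]\le C_1$. Each bad tuple in $Z$ lifts to a tuple in $Y^d$, where $Y=\cY\times_\cS S$ for one of the covers $\cY$ of Lemma~\ref{covers}. The lift lies on an irreducible component $Y'$ of the preimage of $Z$. There are $\exp(O(\log b)^2)$ pairs $(\cY,Y')$. Fix one.

By Lemma~\ref{covers}(b), every orbit of $\Gamma(Z)$ on a fibre of $\cY$ has at least $I/(dC_1)=\delta$ elements. This is impossible if $n=0$, so in that case there are no bad tuples. Otherwise, by Lemma~\ref{covers}(c), there are functions $\phi_1,\dots,\phi_\delta$ of size at most $a$ whose pullbacks to $Y'$ under the first projection are linearly independent over $\kb(Z)$.

These functions and the nonconstant monomials of degree at most $a$ in the $x_i$ define a finite map $Y\to\Aa^\mu$, with $\mu$ independent of $b$. Let $Y''\subset(\Aa^\mu)^d$ be the image of $Y'$. The map is given by sections of $\cO(a)$ without common zeros on $\bar\cY$. Hence the images of the lifted tuples have height at most $ab$, and
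$$\deg Y''=a^n\,[\kb(Y''):\kb(Z)]\deg Z,$$
which lies between $a^n\delta$ and $b^{O(1)}$. Lemma~\ref{det} covers these images by at most
$$\exp\bigl(C\cdot ab\cdot(a^n\delta)^{-1/n}\bigr)\le\exp(\eps b)$$
proper subvarieties of $Y''$ of degree $b^{O(1)}$. Projecting them to $Z$ and summing over $(\cY,Y')$ gives (2).
\end{proof}

\begin{coro}\label{simple}
Suppose that $\Lie D_\ell(\cS)$ is simple for some $\ell\ne p$, and that $\Gamma_\ell(C)$ is infinite for every curve $C\subset S_\kb$. Then at most $\exp(\eps b)$ of the points in Theorem~\ref{A}(c) belong to $S^\gen$.
\end{coro}
\begin{proof}
Let $s\in S^\gen$ lie on a degenerate subvariety $Z$. Descend the normalization of $Z$ to a finite extension of $k$. The image of its fundamental group under $\rho_\ell$ normalizes $\Gamma_\ell(Z)$. It contains an open subgroup of $\rho_\ell(\Gal(k(s)))$, hence of $\Gamma_\ell$. So $\Lie\Gamma_\ell(Z)$ is a proper ideal of $\Lie D_\ell(\cS)$. Thus $\Gamma_\ell(Z)$ is finite, and $Z$ is a point.
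\end{proof}

\section{Points with full image}
Here $k$ is again any infinite finitely generated field of characteristic $p$. If $k$ is global, fix a place $\infty$ and let $L_b$ be the space of functions with no poles away from $\infty$ and with height at most $b$. The density in Theorem~\ref{A}(b) is taken in the boxes $L_b^n$ as $b\to\infty$.

\begin{thm}\label{full}
Theorem~\ref{A}(b) holds.
\end{thm}
\begin{proof}
Shrink $S$ so that it is affine and $u$ is finite \'etale over its image. First let $k$ be global. Points above $L_b^n$ have degree at most $d$ and height $O(b)$, and degenerate subvarieties are proper. By Theorem~\ref{sparse} there is $B$ such that the $x\in L_b^n$ lying under a point of index greater than $B$ are contained in $q^{b/2}$ hypersurfaces of bounded degree. Each hypersurface contains $O(|L_b|^{n-1})$ points of the box, and $|L_b|\gg q^b$. So these $x$ have density zero.

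By Theorem~\ref{adelic}(a), $\Gamma$ has an open subgroup $\prod H_\ell$ with $H_\ell=H_\ell^+$ a compact $\ell$-adic Lie group. An open subgroup of index at most $B$ in this product contains $H_\ell$ for all $\ell>B$. Since $\Pi/\Gamma$ is procyclic, it follows that $\Pi$ has only finitely many open subgroups of index at most $B$.

Let $S'\to S$ be the cover defined by their intersection. The fibre of $S'\to\Aa^n$ over $x$ is connected for $x$ outside a set of density zero. This is Hilbert's irreducibility theorem: by Chebotarev's theorem and the Chinese remainder theorem, for almost all $x$ every conjugacy class of the group of the Galois closure occurs as a Frobenius class in the fibre. For such $x$ the fibre $u^{-1}(x)$ is one point $s$, and $\Pi_s$ lies in no proper subgroup of index at most $B$. Together with the first paragraph, this gives $\Pi_s=\Pi$ for almost all $x$.

In general, choose a separating transcendence basis $t_1,\dots,t_m$ of $k/\Ff_p$. Let $k_1$ be the algebraic closure of $\Ff_p(t_1)$ in $k$. Spread out the family over a smooth geometrically connected $k_1$-variety $S_1$ with function field $K$, such that $(t_2,\dots,t_m,u)\colon S_1\to\Aa^{m-1}\times\Aa^n$ is \'etale. The group $\Pi$ is unchanged.

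By the global case, for $x$ in a Zariski dense subset of $k_1^n$ there is a closed point $s_1$ above $\Aa^{m-1}\times\{x\}$ with $\Pi_{s_1}=\Pi$. Let $Z$ be the component through $s_1$ of the preimage of $\Aa^{m-1}\times\{x\}$. It is smooth, and its generic point is a closed point $s$ of $S$ above $x$. Hence $[k(s):k]\le d$ and $\Pi_s=\rho(\pi_1(Z))\supset\Pi_{s_1}=\Pi$.
\end{proof}

\end{document}
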